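# Dilution of gravitinos by a modulus that does not produce them

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heavy modulus can dilute primordial gravitinos, but its own decay generically overproduces them. We show that this production is absent if the supersymmetry-breaking sector has an R symmetry and its fields carry modular weights proportional to their R charges. For a logarithmic Kähler potential, this just means that the sector respects the $SL(2,\mathbb R)$ of the modulus. All tree amplitudes for modulus decay into gravitinos and hidden particles then vanish, for any supersymmetric stabilization and any sgoldstino mass. Hidden dynamics does not regenerate them if the R symmetry is anomaly free. For a sub-Planckian hidden sector the modulino–gravitino mode is closed as well, while the visible decays keep their usual strength. We also prove a converse. In these theories the gravitino bound $m_\phi\gtrsim10^4$ TeV of Kohri, Yamaguchi and Yokoyama is replaced by the reheating bound $m_\phi\gtrsim40$ TeV. A reheating temperature of $10^{16}$ GeV after inflation is compatible with nucleosynthesis even at the gravitino masses they found to be excluded.

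## I. Introduction

An unstable gravitino with mass $m_{3/2}=0.1$–$30$ TeV lives long enough to disturb big bang nucleosynthesis (BBN) [1]. Scatterings in a plasma reheated to a temperature $T$ give a gravitino-to-entropy ratio

$$
y_{3/2}\simeq1.5\times10^{-12}\,\frac{T}{10^{10}\ {\rm GeV}} . \tag{1}
$$

For hadronic decays the BBN limit on $y_{3/2}$ can be as low as $3\times10^{-18}$ [2], which severely restricts the reheating temperature $T_{R,\rm inf}$ after inflation.

Kohri, Yamaguchi and Yokoyama (KYY) [2] studied how a late-decaying modulus $\phi$ changes this conclusion. Its entropy dilutes the gravitinos, while its decay $\phi\to\tilde\phi+\psi_{3/2}$ into a modulino and a gravitino creates new ones. They excluded $m_\phi\lesssim10^4$ TeV, but found that heavier moduli can allow $T_{R,\rm inf}=10^{16}$ GeV. For hadronic decays and $m_{3/2}=1$ or $3$ TeV, no modulus mass survived.

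It was later found that pair production is generically much larger [3]. If the supersymmetry (SUSY) breaking field $z$ sits near the origin and is much heavier than $\phi$, the width is [3–5]

$$
\Gamma(\phi\to2\psi_{3/2})\simeq\frac{\epsilon^2}{32\pi}\frac{m_\phi^3}{M_G^2},\qquad
\epsilon=M_G\left|\partial_\phi\ln\frac{e^{K/M_G^2}|W_z|^2}{K_{z\bar z}}\right| , \tag{2}
$$

where $M_G=2.44\times10^{18}$ GeV. For $\epsilon\sim1$ this closes the windows of KYY.

Dine, Kitano, Morisse and Shirman [6] showed that the amplitude can be suppressed by $m_{3/2}/m_\phi$ or $m_z^2/m_\phi^2$ if the sgoldstino $z$ is lighter than the modulus. They concluded that one faces either a gravitino problem or a second modulus. Above the hidden dynamical scale $\Lambda$, further decays proceed through Yukawa couplings and anomalies [7], so this suppression is confined to the range $m_{3/2}\ll m_z\ll m_\phi\lesssim\Lambda$ [5]. Other remedies use an approximate charge symmetry, which excludes moduli with a shift symmetry [8], or a second modulus that dilutes the products of the first [9]. The survey [10] finds that the problem persists unless $m_\phi<2m_{3/2}$.

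In this paper we remove the production instead of suppressing it. No ordering of $m_\phi$, $m_z$ and $\Lambda$ is required. The modulus may have a shift-symmetric Kähler potential and a linear coupling to the visible gauge fields.

The closest earlier work is that of Achúcarro, Hardeman and Sousa [11]. They showed that heavy fields decouple consistently if $G=K+\ln|W|^2$ depends on them through a single function, as happens for a product of superpotentials. They also showed that a sum of superpotentials with a separable Kähler potential generally fails this test. Our theories take their form after a change of variables. What is new, to our knowledge, is that a symmetry produces this form from a *sum* of superpotentials, that such a symmetry is necessary, and that the structure survives dynamical SUSY breaking and eliminates the gravitino channels. The single cancellation $\epsilon=0$ is visible in the formulas of Ref. [5], and modulus-independent uplifting is known for a nilpotent field [12].

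## II. Absence of modulus decay into gravitinos

We set $M_G=1$ in this section and the next. Let a gauge-singlet modulus $T$ have an arbitrary Kähler potential $K_1(T,\bar T)$ and superpotential $W_1(T)$, with a point $T_0$ at which

$$
W_1'+K_{1,T}W_1=0 . \tag{3}
$$

Let the hidden sector have chiral fields $z^i$, a gauge group, and functions $k(z,\bar z)$, $W_2(z)$ and $f_h(z)$ for its Kähler potential, superpotential and gauge kinetic term. We assume an R symmetry $z^i\to e^{iR_i\alpha}z^i$, under which $k$ and $f_h$ are invariant and $W_2$ has charge 2. Generic models of SUSY breaking have such a symmetry [13]. We couple the two sectors by

$$
K=K_1+k\!\left(e^{R_iK_1/4}z^i,\;e^{R_iK_1/4}\bar z^i\right),\qquad W=W_1(T)+W_2(z). \tag{4}
$$

The origin of this form is explained in Sec. III.

The visible fields may couple to $T$ in any way. We neglect their expectation values, so every term that contains a visible field contains at least two.

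To find the couplings of the modulus, put $\delta T=T-T_0$ and define the holomorphic function

$$
h(T)=\tfrac12K_1+K_{1,T}\,\delta T+\tfrac12K_{1,TT}\,\delta T^2 , \tag{5}
$$

with coefficients evaluated at $T_0$. In terms of $\phi=K_{1,T\bar T}^{1/2}\,\delta T$ we have

$$
\hat K_1\equiv K_1-h-\bar h=|\phi|^2+O(\phi^3),\qquad
\hat W_1\equiv e^hW_1=w_0+\tfrac12\mu_\phi\phi^2+O(\phi^3). \tag{6}
$$

The linear term in $\hat W_1$ vanishes by Eq. (3). Now introduce the chiral fields

$$
\zeta^i=e^{R_ih/2}z^i . \tag{7}
$$

Holomorphy extends the R symmetry to complex parameters, so $W_2(\zeta)=e^hW_2(z)$ and $f_h(\zeta)=f_h(z)$. The arguments of $k$ become

$$
e^{R_iK_1/4}z^i=e^{R_i(\bar h-h)/4}\,e^{R_i\hat K_1/4}\zeta^i . \tag{8}
$$

The first factor is an R rotation and drops out of $k$. After the Kähler transformation $K\to K-h-\bar h$, $W\to e^hW$, the theory is therefore exactly

$$
\hat K=\hat K_1+k\!\left(e^{R_i\hat K_1/4}\zeta^i,\;e^{R_i\hat K_1/4}\bar\zeta^i\right),\qquad \hat W=\hat W_1+W_2(\zeta). \tag{9}
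$$

Expanding in $\phi$ alone, we obtain

$$
\hat K=k(\zeta,\bar\zeta)+Z|\phi|^2+O(\phi^3),\qquad
\hat W=w_0+W_2(\zeta)+\tfrac12\mu_\phi\phi^2+O(\phi^3), \tag{10}
$$

where

$$
Z=1+\tfrac12\sum_iR_i\zeta^ik_i . \tag{11}
$$

There is no term linear in the modulus multiplet, for any value of the hidden fields. The point $\phi=0$ thus stays stationary after SUSY breaking, with $F^\phi=0$ and no mixing with the hidden sector. As usual, $w_0$ is adjusted to cancel the vacuum energy.

Equation (10) determines the decays. In a tree diagram, mark the lines of the modulus multiplet and of the visible multiplets, including auxiliary fields. No propagator joins a marked field to an unmarked one, and no vertex has exactly one marked line. A path that enters along the external modulus can therefore leave every vertex along another marked line. A tree has no cycles, so the path ends on a second marked external line.

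It follows that *every tree amplitude with one external modulus, whose other legs are gravitinos, gravitons or hidden particles, vanishes*. In particular,

$$
\Gamma(\phi\to2\psi_{3/2})=\Gamma(\phi\to\zeta\zeta)=\Gamma(\phi\to\zeta\bar\zeta)=0 . \tag{12}
$$

We have not expanded in any mass ratio or used the goldstino equivalence theorem, so the result holds for all helicities. The same proof applies to several moduli.

The result extends to the quantum hidden sector. Regard the modulus multiplet as a background. By Eq. (10), the first variation of the hidden action with respect to this background vanishes identically. Neither hidden loops nor nonperturbative effects can then generate a linear coupling, unless the change of variables is anomalous.

The gauge anomaly is given by the result of Kaplunovsky and Louis [14]. For a gauge factor with adjoint index $T_G$, and matter of indices $T_r$ and kinetic coefficients $Z_r$, the physical coupling depends on the moduli through

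$$
{\rm Re}\,f_h+\frac1{16\pi^2}\Big[\Big(\sum_rT_r-T_G\Big)K-2\sum_rT_r\ln Z_r\Big]. \tag{13}
$$

In Eq. (4), $Z_r\propto e^{R_rK_1/2}$. The coefficient of $K_1$ in the square bracket is therefore $-A$, with

$$
A=T_G+\sum_rT_r(R_r-1). \tag{14}
$$

Passing from Eq. (4) to Eq. (9) thus shifts $f_h$ by $-Ah/8\pi^2$. But $A$ is precisely the gauge anomaly of the R symmetry. For an anomaly-free R symmetry the shift vanishes, so *hidden dynamics does not induce the decays, even for $m_\phi>\Lambda$*. This includes the anomaly-induced decay of Ref. [7]. Gravitational and visible loops are considered in Sec. IV.

We turn to the KYY mode. It has two external members of the modulus multiplet and is not covered by Eq. (12). For F-term breaking with zero vacuum energy, the standard soft-term formulas [15] applied to Eq. (10) give a modulino mass $m_\phi=e^{k/2}|\mu_\phi|/Z$ and scalar masses

$$
m_\pm^2=m_\phi^2+m_0^2\pm|B_\phi|m_\phi , \tag{15}
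$$

$$
m_0^2=m_{3/2}^2-F^i\bar F^{j}\,\partial_i\partial_{\bar j}\ln Z,\qquad
B_\phi=F^i\left(k_i-2\partial_i\ln Z\right)-m_{3/2}. \tag{16}
$$

Here $F^i=e^{k/2}k^{i\bar j}\,\overline{D_j\hat W}$ has norm $\sqrt3\,m_{3/2}$, and $\langle\hat W\rangle$ is taken real.

For $m_\phi>m_{3/2}$, squaring shows that $m_+<m_\phi+m_{3/2}$ and $m_->m_\phi-m_{3/2}$ both hold if and only if

$$
m_\phi\left(2m_{3/2}-|B_\phi|\right)>\left|m_0^2-m_{3/2}^2\right| . \tag{17}
$$

This condition closes $\phi_+\to\tilde\phi\psi_{3/2}$, $\tilde\phi\to\phi_-\psi_{3/2}$ and $\phi_+\to\phi_-\psi_{3/2}\psi_{3/2}$.

Suppose that the hidden sector is sub-Planckian, meaning that $k=\Lambda^2\kappa(\zeta/\Lambda,\bar\zeta/\Lambda)$ with $|\zeta|\lesssim\Lambda\ll1$ and a function $\kappa$ of order unity. Then $k_i$ and $\partial_i\ln Z$ are $O(\Lambda)$, while $\partial_i\partial_{\bar j}\ln Z=O(1)$. Hence

$$
B_\phi=-m_{3/2}\left[1+O(\Lambda)\right],\qquad m_0^2=O(m_{3/2}^2), \tag{18}
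$$

and Eq. (17) holds for $m_\phi\gg m_{3/2}$.

KYY write $|B_\phi|=\sqrt3\,a\,m_{3/2}$ and use $a=3$. Here the coupling is fixed to be $a\simeq1/\sqrt3$, half of its threshold value, so *their channel is closed*.

## III. Symmetry behind the couplings

The form (4) need not be arranged term by term. Take $K_1=-n\ln(T+\bar T)$ and consider the familiar transformations [16]

$$
T\to\frac{aT-ib}{icT+d},\qquad z^i\to(icT+d)^{-n_i}z^i , \tag{19}
$$

with real parameters satisfying $ad-bc=1$. Require that $K\to K+n\ln|icT+d|^2$, that the hidden superpotential have weight $n$, and that $f_h$ be invariant.

Then $K-K_1$ is an invariant function of $T$ and $x^i=(T+\bar T)^{-n_i/2}z^i$. Shifts and dilatations leave $x^i$ fixed and act transitively on the half-plane, so $K-K_1=k(x,\bar x)$. Elements with $c\ne0$ rotate $x^i$ by the phase $e^{-in_i\arg(icT+d)}$, so $k$ is invariant under these rotations.

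Shift invariance and holomorphy make $W_2$ and $f_h$ independent of $T$. Dilatations make them homogeneous of weights $n$ and $0$. This is Eq. (4), with

$$
R_i=2n_i/n . \tag{20}
$$

Thus *every hidden sector invariant under Eq. (19) is of the required form*. The stabilizing term $W_1$ may break the symmetry arbitrarily. In effect, each solution of Eq. (3) looks to the hidden sector like a point of enhanced symmetry, although it is a generic point for the visible sector.

We next show that a symmetry is also necessary. Let $K(T+\bar T,z,\bar z)$ be arbitrary and let $W=W_1(T)+W_2(z)$. Call the modulus decoupled at $T_0$ if some holomorphic substitution

$$
z^i=\zeta^i+\xi^i(\zeta)\,\delta T+\cdots
$$

removes from $G$ all terms linear in $\delta T$, for all $\zeta$ in an open set where $W\neq0$. This is the property found in Eq. (10). It is equivalent to $G_T+\xi^iG_i=0$ at $T=T_0$, that is,

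$$
K_T+\xi^iK_i=p(z),\qquad p\equiv-\frac{W_1'+\xi^iW_{2,i}}{W}. \tag{21}
$$

The function $p$ is holomorphic, and $K_T$ is real by the shift symmetry. Under $\delta z^i=i\alpha\xi^i$ at fixed $T_0$, the imaginary part of Eq. (21) and the definition of $p$ give

$$
\delta K=i\alpha(p-\bar p),\qquad \delta W=-i\alpha\,pW-i\alpha\,W_1'(T_0). \tag{22}
$$

This is a Kähler transformation together with a constant shift of $W$. Conversely, Eq. (22) together with $K_T=p-\xi^iK_i$ gives back Eq. (21).

Therefore *the modulus is decoupled if and only if the hidden sector has a continuous symmetry (possibly trivial), broken only by the constant shift in Eq. (22), whose Killing potential is $K_T$*.

Suppose in particular that this symmetry acts linearly and leaves $K$ invariant, and that $K_T\ne0$ at $z=0$. Then $p$ is a nonzero real constant. Diagonalizing the action, write $\xi^i=-\frac12pR_iz^i$. Equation (22) says that $W+W_1'(T_0)/p$ has R charge 2, and Eq. (21) becomes

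$$
K_T=p\Big(1+\tfrac12\sum_iR_iz^iK_i\Big). \tag{23}
$$

After a constant is moved between $W_1$ and $W_2$, these are Eqs. (3) and (4) to first order in $\delta T$. The converse concerns the Lagrangian; an individual width could also vanish by tuning.

As an example, take the dynamical model of Ref. [17], with four doublets $Q_i$ of a hidden $SU(2)$ and six singlets $S^{ij}$. We couple it as

$$
K=-n\ln(T+\bar T)+\frac{|S|^2}{(T+\bar T)^n}+|Q|^2,\qquad W=W_1(T)+\lambda S^{ij}Q_iQ_j , \tag{24}
$$

with constant $f_h$. Here $R_S=2$ and $R_Q=0$, so $A=2-4\cdot\frac12=0$. For $n=1$ the weights are simply 1 and 0. A racetrack $W_1$ allows $m_\phi$ and $m_{3/2}$ to be chosen independently [18].

At low energy this model has $k=|z|^2-|z|^4/\Lambda^2$ and $W_2=\mu^2z$ [5]. The sgoldstino mass, $m_z^2=12m_{3/2}^2/\Lambda^2$, can far exceed $m_\phi^2$. Up to terms of relative order $\Lambda^2$, Eq. (16) gives $m_0^2=-2m_{3/2}^2$ and $B_\phi=-m_{3/2}$. Condition (17) then reduces to $m_\phi>3m_{3/2}$.

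As a check, consider the original variables at $z=0$. Both the SUSY-breaking energy $e^K|W_z|^2/K_{z\bar z}$ and the sgoldstino mass term $-e^K|W_z|^2K_{z\bar zz\bar z}/K_{z\bar z}^3$ are independent of $T$. In particular, Eq. (2) gives zero.

Not every modulus admits the required weights. For a canonical hidden sector without D terms, stationarity of $\sum_i|W_{2,i}|^2$ under $z^i\to e^{R_is}z^i$ gives $\sum_i(2-R_i)|W_{2,i}|^2=0$. SUSY breaking then needs a field with $n_i\ge n$. Weights $n_i\le1$ suffice for a modulus with $n=1$, but not for an overall volume modulus with $n=3$.

## IV. Gravitino abundance after modulus decay

We now restore $M_G$. For a direct comparison we keep the cosmology of KYY, in which the modulus is the only scalar condensate, starts with amplitude $\phi_i$, dominates the energy density and decays suddenly. A sgoldstino much heavier than the modulus follows its oscillation adiabatically [5].

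The visible width is $\Gamma_{\rm tot}=Nm_\phi^3/M_G^2$. For example, a visible gauge kinetic function $f=T$ gives $N=3/(4\pi n)$ [3]. The decay reheats the universe to

$$
T_R\simeq11\ {\rm TeV}\;N^{1/2}\Big(\frac{g_*}{100}\Big)^{-1/4}x^{3/2},\qquad x\equiv\frac{m_\phi}{10^6\ {\rm TeV}} . \tag{25}
$$

Of the three gravitino sources in Ref. [2], the direct decay is now absent. The diluted primordial population and the thermal population at $T_R$ remain. With the coefficients of Ref. [2],

$$
y_{3/2}\simeq N^{1/2}\Big[1.4\times10^{-21}\,Jx+1.8\times10^{-18}\Big(\frac{g_*}{100}\Big)^{-1/4}x^{3/2}\Big], \tag{26}
$$

where

$$
J=\Big(\frac{M_G}{\phi_i}\Big)^{2}\frac{T_{R,\rm inf}}{10^{10}\ {\rm GeV}} . \tag{27}
$$

Both terms increase with $m_\phi$. The direct term of KYY, which scales as $m_\phi^{-3/2}$ and was responsible for their lower bound, has disappeared.

The rest of this section estimates effects outside the results of Sec. II. These are order-of-magnitude estimates.

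A gravitino can be radiated during a visible decay. Goldstino couplings are squared-mass splittings divided by $\sqrt3m_{3/2}M_G$, and the largest splitting is of order $m_\phi m_{3/2}$. For soft masses of order $m_{3/2}$, the branching ratio is then of order $(m_\phi/4\pi M_G)^2$. The first oscillations can also create gravitinos, with a density up to about $m_\phi^3$ [19]. Together these effects give $y_{3/2}\lesssim m_\phi T_R/M_G^2$ for $\phi_i\sim M_G$. This is less than $10^{-6}$ of the thermal term for $m_\phi\le2\times10^5$ TeV.

A violation of Eq. (4) can matter more. For a heavy sgoldstino it restores the width (2). Since each such decay gives two gravitinos, the added yield is

$$
y_{3/2,\phi}=\frac32\,\frac{\epsilon^2}{32\pi N}\frac{T_R}{m_\phi}
\simeq1.6\times10^{-7}\,\epsilon^2N^{-1/2}x^{1/2} \tag{28}
$$

for $g_*=100$. It lies below a given limit $y_{\max}$ if

$$
\epsilon\lesssim1.4\times10^{-5}\,N^{1/4}\Big(\frac{y_{\max}}{3\times10^{-18}}\Big)^{1/2}\Big(\frac{m_\phi}{10^4\ {\rm TeV}}\Big)^{-1/4}. \tag{29}
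$$

Loops involving $W_1$, and the four-derivative gravitational anomaly, give amplitudes suppressed by $(m_\phi/4\pi M_G)^2$ and are negligible. A visible coupling $f=T$ breaks the symmetry (19). With an ultraviolet cutoff $\Lambda_{\rm UV}$, its loops are expected to give

$$
\epsilon\sim\frac{12\Lambda_{\rm UV}^2}{16\pi^2M_G^2}\simeq10^{-6}\Big(\frac{\Lambda_{\rm UV}}{10^{16}\ {\rm GeV}}\Big)^2 . \tag{30}
$$

This satisfies Eq. (29) for a cutoff near the unification scale, but not for a Planckian one. The estimate assumes that the visible couplings respect the R symmetry of the hidden fields, so that they induce no $\phi\bar z$ kinetic mixing.

The cutoff sensitivity is weaker if the modulus decays only through a superpotential term $(m_\phi/M_G)\phi H_uH_d$, and the visible sector otherwise respects Eq. (19). The breaking is then proportional to $m_\phi$, apart from visible gauge anomalies, which cost another loop factor.

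## V. Cosmological constraints on the modulus mass

The lower limit on $m_\phi$ now comes from reheating. Requiring $T_R>5$ MeV [20] in Eq. (25), with $g_*=10.75$, gives

$$
m_\phi\gtrsim40\,N^{-1/3}\ {\rm TeV}. \tag{31}
$$

The upper limit follows by setting Eq. (26) equal to the BBN limit. When the primordial term dominates, it is

$$
m_\phi\lesssim2\times10^3\ {\rm TeV}\;N^{-1/2}\,\frac{10^6}{J}\,\frac{y_{\max}}{3\times10^{-18}} . \tag{32}
$$

Updated limits, such as those of Ref. [21], can be inserted directly.

In Table I we use $y_{\max}=3\times10^{-18}$, the strongest limit quoted by KYY, at every gravitino mass. The last column is therefore only part of the allowed range. The windows remain allowed at lower $T_{R,\rm inf}$.

**Table I.** Modulus masses in TeV allowed by BBN, for hadronic gravitino decays, $N=1$ and $\phi_i=M_G$. The KYY entries are from their second table and are closed by Eq. (2) when $\epsilon\sim1$. The last column assumes that Eq. (28) is negligible.

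| $T_{R,\rm inf}$ | KYY, $m_{3/2}=0.1$ TeV | KYY, $0.3$, $1$, $3$ TeV | KYY, $10$ TeV | This work, $0.1$–$10$ TeV |
|---|---|---|---|---|
| $10^{14}$ GeV | $2\times10^4$–$10^7$ | none | $10^5$–$3\times10^9$ | $40$–$2\times10^5$ |
| $10^{16}$ GeV | $2\times10^4$–$10^5$ | none | $10^5$–$2\times10^8$ | $40$–$2\times10^3$ |

Gravitino decays at these abundances yield a negligible density of the lightest superparticle (LSP). The modulus also decays directly into superparticles [3,6], and this separate problem is not altered by our mechanism. A stable LSP thermalizes if $T_R\gtrsim m_{\rm LSP}/20$, which for $m_{\rm LSP}\lesssim200$ GeV holds when $m_\phi\gtrsim10^4$ TeV. Lighter moduli need efficient LSP annihilation or an unstable LSP [10,22].

Since $F^\phi=0$, gaugino masses must have another origin, such as anomaly or gauge mediation. Any messenger contribution to $\epsilon$ is subject to Eq. (29).

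Anomaly mediation gives a simple example with a stable LSP. Take $m_{3/2}=100$ TeV, $m_\phi=10^5$ TeV and $m_{\rm LSP}\le1$ TeV. The gravitino decays before BBN, and the LSP density requires $y_{3/2}<4\times10^{-10}\,{\rm GeV}/m_{\rm LSP}$ [5]. The modulus reheats to a few hundred GeV, above LSP freeze-out. Even for $T_{R,\rm inf}=10^{16}$ GeV, Eq. (26) gives only $y_{3/2}\simeq1.4\times10^{-16}$, and Eq. (28) is acceptable for $\epsilon\lesssim3\times10^{-3}$. With $\epsilon\sim1$, the same parameters would exceed the limit by about five orders of magnitude for a 1 TeV LSP.

## VI. Conclusion

We have shown that a heavy modulus does not decay into gravitinos and hidden particles alone when the hidden fields carry modular weights proportional to anomaly-free R charges. The result is exact at tree level and stable under the hidden dynamics. It holds for a heavy sgoldstino, which evades the dilemma of Ref. [6], and it needs none of the mass orderings of Ref. [5]. For a sub-Planckian hidden sector the modulino–gravitino mode is closed too. With a shift-symmetric Kähler potential and an additive superpotential, such decoupling requires a symmetry of the hidden sector.

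The dilution scenario of KYY is thereby restored and enlarged. The lower limit from gravitinos and BBN falls from $10^4$ TeV to about 40 TeV, and $T_{R,\rm inf}=10^{16}$ GeV is allowed throughout $m_{3/2}=0.1$–$10$ TeV.

These conclusions apply to the class (4), with violations bounded by Eq. (29). We have only estimated the gravitational and visible loops, and we have not constructed a string compactification that realizes the class.

## References

[1] S. Weinberg, Phys. Rev. Lett. **48**, 1303 (1982); M. Yu. Khlopov and A. D. Linde, Phys. Lett. B **138**, 265 (1984).

[2] K. Kohri, M. Yamaguchi and J. Yokoyama, Phys. Rev. D **70**, 043522 (2004) [hep-ph/0403043].

[3] M. Endo, K. Hamaguchi and F. Takahashi, Phys. Rev. Lett. **96**, 211301 (2006); S. Nakamura and M. Yamaguchi, Phys. Lett. B **638**, 389 (2006).

[4] M. Endo, K. Hamaguchi and F. Takahashi, Phys. Rev. D **74**, 023531 (2006).

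[5] K. Nakayama, F. Takahashi and T. T. Yanagida, arXiv:1209.2583.

[6] M. Dine, R. Kitano, A. Morisse and Y. Shirman, Phys. Rev. D **73**, 123518 (2006).

[7] M. Endo, F. Takahashi and T. T. Yanagida, Phys. Rev. D **76**, 083509 (2007).

[8] J. Kaplan, hep-ph/0601262.

[9] K. Akita, T. Kobayashi, A. Oikawa and H. Otsuka, arXiv:1603.08399.

[10] K. J. Bae, H. Baer, V. Barger and R. Wiley Deal, arXiv:2201.06633.

[11] A. Achúcarro, S. Hardeman and K. Sousa, arXiv:0806.4364; A. Achúcarro and K. Sousa, JHEP **03**, 002 (2008).

[12] E. McDonough and M. Scalisi, JCAP **11**, 028 (2016); R. Kallosh, A. Linde, D. Roest and Y. Yamada, JHEP **07**, 057 (2017).

[13] A. E. Nelson and N. Seiberg, Nucl. Phys. B **416**, 46 (1994).

[14] V. Kaplunovsky and J. Louis, Nucl. Phys. B **422**, 57 (1994).

[15] V. S. Kaplunovsky and J. Louis, Phys. Lett. B **306**, 269 (1993); A. Brignole, L. E. Ibáñez and C. Muñoz, hep-ph/9707209.

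[16] S. Ferrara, D. Lüst, A. Shapere and S. Theisen, Phys. Lett. B **225**, 363 (1989).

[17] K.-I. Izawa and T. Yanagida, Prog. Theor. Phys. **95**, 829 (1996); K. Intriligator and S. Thomas, Nucl. Phys. B **473**, 121 (1996).

[18] R. Kallosh and A. Linde, JHEP **12**, 004 (2004).

[19] Y. Ema, K. Mukaida, K. Nakayama and T. Terada, JHEP **11**, 184 (2016).

[20] M. Kawasaki, K. Kohri and N. Sugiyama, Phys. Rev. D **62**, 023506 (2000).

[21] M. Kawasaki, K. Kohri, T. Moroi and Y. Takaesu, Phys. Rev. D **97**, 023502 (2018).

[22] H. Baer, V. Barger and R. Wiley Deal, arXiv:2609.04412.
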